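\documentclass[12pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\LL}{\mathrm L}
\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thmi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{rmq}{Remark}

\title{A short proof of topological bounded normal generation for derived $\LL^1$ full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

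\maketitle

\begin{abstract}
We give a short self-contained proof, with a better bound, of the theorem of Dowerk and Le Ma\^itre that derived $\LL^1$ full groups of hyperfinite ergodic graphings have topological bounded normal generation. Their study of products and conjugates of involutions is replaced by a single commutator identity. We also show that hyperfiniteness cannot be dropped.
\end{abstract}

\section{Introduction}

In a simple group every non-trivial conjugacy class is a generating set, and one often needs to know how many factors it takes to reach a given element. Such estimates occur in Fathi's work on the group of measure-preserving transformations \cite{Fat78}, in that of Liebeck and Shalev on finite simple groups \cite{LS01}, and in that of Dowerk and Thom on unitary groups of II$_1$ factors \cite{DT19}.

One speaks of \emph{bounded normal generation} when, for each $g\neq 1$, the products of some fixed number of conjugates of $g^{\pm1}$ fill the group, and of \emph{topological bounded normal generation} when they are only required to be dense. Dowerk and Le Ma\^itre \cite{DLM19} proved that the second property does not imply the first, or even simplicity. Their examples are among the derived $\LL^1$ full groups introduced in \cite{LM18}. The purpose of this note is to give a simpler proof of their main theorem, in the following form.

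\begin{thmi}[see Thm.~\ref{thm:main}]\label{thmi:main}
If $\Phi$ is a hyperfinite ergodic graphing, then its derived $\LL^1$ full group has topological bounded normal generation. For every non-trivial element $T$, the products of $2\lceil \frac{3}{2\mu(\supp T)}\rceil$ conjugates of $T^{\pm1}$ are dense.
\end{thmi}

The bound stated in \cite[Thm.~4.4]{DLM19} is $2+2\lceil \frac{7}{2\mu(\supp T)}\rceil$. The proof given there builds a dense locally finite subgroup, writes its elements as products of two involutions, and uses three lemmas to approximate involutions by products of conjugates of a given one. It relies on three results from \cite{LM18}: the derived $\LL^1$ full group contains the periodic elements, it is topologically generated by involutions, and disjointly supported involutions with supports of equal measure are approximately conjugate.

Our proof needs neither involutions nor a locally finite subgroup, and it assumes none of these three results. It rests on the fact that \emph{a commutator $[V,S]$ only depends on $V$ and on the restriction of $S$ to the support of $V$}. In the ordinary full group, a periodic element $U$ of small support is a commutator $[V,WTW\inv]$, where $V$ is one half of $U$. The conjugator $W$ need not be integrable, so we change it on a small set, and we erase the cycles of $V$ which are affected by the change. The new commutator is exactly $U$ with a few cycles erased, so there is no error term to estimate. It then suffices to know that periodic elements are dense, which we check directly.

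Several ingredients are borrowed. Writing a periodic transformation as a commutator is a classical step in simplicity proofs, see \cite{Fat78} and \cite[Sec.~4]{Kec10}. Taking commutators with $T$ on a set that $T$ displaces, and cutting the target into small pieces, are as in \cite{DLM19}. Section~\ref{sec:periodic} combines the approximation along finite subrelations from \cite{DLM19} with Le Ma\^itre's use of induced transformations \cite{LM18}, later generalized in \cite{LMS21}. The uniform density of the derived $\LL^1$ full group in the full group was noted in \cite{LM21}. Our contribution is the simultaneous truncation of $V$ and $W$, which allows us to treat all periodic elements at once.

Dowerk and Le Ma\^itre ask whether hyperfiniteness can be removed from Theorem~\ref{thmi:main}. It cannot.

\begin{thmi}[see Thm.~\ref{thm:free}]\label{thmi:free}
The derived $\LL^1$ full group of a free ergodic action of the free group $\mathbb F_2$ never has topological bounded normal generation.
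\end{thmi}

The note is organized as follows. Section~\ref{sec:prelim} contains the definitions and the textbook facts that we use. Section~\ref{sec:periodic} deals with the density of periodic elements, and Theorem~\ref{thmi:main} is proved in Section~\ref{sec:TBNG}. Section~\ref{sec:complements}, which is not needed for that proof, recovers the non-simple examples and proves Theorem~\ref{thmi:free}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Topological bounded normal generation}

We write $[g,h]=ghg\inv h\inv$. For $g$ in a group $G$, let $(g^{\pm G})^{\cdot n}$ be the set of products of $n$ factors, each conjugate in $G$ to $g$ or to $g\inv$.

\begin{df}
A topological group $G$ has \textbf{topological bounded normal generation} (TBNG) if each $g\neq1$ admits an integer $n(g)$ for which $(g^{\pm G})^{\cdot n(g)}$ is dense in $G$. We then call $n$ a \textbf{normal generation function}.
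\end{df}

\subsection{Derived \texorpdfstring{$\LL^1$}{L1} full groups}

Throughout, $(X,\mu)$ is a standard non-atomic probability space, sets and maps are Borel, and null sets are neglected. The support of $U\in\Aut(X,\mu)$ is $\supp U=\{x: U(x)\neq x\}$, and $U$ is \textbf{periodic} if its orbits are finite.

A \textbf{graphing} $\Phi$ is a countable family of measure-preserving bijections between subsets of $X$. Joining $x$ to $\varphi(x)$ for $\varphi\in\Phi$ gives a graph on $X$, with path metric $d_\Phi$ and connectedness relation $\RR$. We call $\Phi$ \textbf{ergodic} if $\RR$-invariant sets are null or conull, and \textbf{hyperfinite} if $\RR$ is an increasing union of equivalence relations $\RR_n$ with finite classes.

Let $[[\RR]]$ be the set of bijections between subsets of $X$ whose graph lies in $\RR$; they all preserve $\mu$. Those from $X$ onto $X$ form the \textbf{full group} $[\RR]$, which carries the bi-invariant \textbf{uniform metric} $d_u(U,V)=\mu(\{x:U(x)\neq V(x)\})$. Put
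\[
\tilde d_\Phi(U,V)=\int_X d_\Phi(U(x),V(x))\,d\mu(x).
\]

\begin{df}[\cite{LM18}]
The $\LL^1$ \textbf{full group} $[\Phi]_1$ consists of the $U\in[\RR]$ with $\tilde d_\Phi(U,\mathrm{id})<\infty$. It is a Polish group for the right-invariant metric $\tilde d_\Phi$. The \textbf{derived $\LL^1$ full group} $[\Phi]_1'$ is the closed subgroup generated by its commutators.
\end{df}

We denote by $\PP$ the set of periodic elements of $[\Phi]_1$. Limits and closures refer to $\tilde d_\Phi$ unless they are called uniform.

The \textbf{induced transformation} $U_Y$ is the first return map of $U$ on $Y$, and the identity outside $Y$. When $Y$ is $U$-invariant, it simply agrees with $U$ on $Y$. Since $d_\Phi(x,U(x))$ is integrable for $U\in[\Phi]_1$, we have for such $U$:
\begin{equation}\label{eq:trunc}
\text{if the $Y_n$ are $U$-invariant and $\mu(\supp U\setminus Y_n)\to0$, then $U_{Y_n}\to U$.}
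\end{equation}

Periodic transformations have fundamental domains, that is, sets meeting each orbit once. We use three more standard facts; for the first two, see \cite[Sec.~6 and 7]{KM04}.
\begin{enumerate}[(A)]
\item (Marker lemma.) For each $U\in\Aut(X,\mu)$, there are sets of arbitrarily small measure which meet every infinite $U$-orbit.
\item (Dye's lemma.) If $\Phi$ is ergodic and $\mu(A)=\mu(B)$, then some element of $[[\RR]]$ maps $A$ onto $B$.
\item For each $T\in\Aut(X,\mu)$, there is a set $A$ disjoint from $T(A)$ such that $\mu(A)\geq\mu(\supp T)/3$. Indeed, if $A$ is maximal up to null sets among the sets disjoint from their image, then $T\inv(A)\cup A\cup T(A)$ covers $\supp T$.
\end{enumerate}

\section{Periodic elements in \texorpdfstring{$\LL^1$}{L1} full groups}\label{sec:periodic}

Both density statements of this section come from the usual way of cutting orbits into finite cycles.

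\begin{lem}\label{lem:cut}
Let $U\in[\RR]$, and let $Y$ meet every infinite $U$-orbit. Then $U_Y\inv U$ is periodic and agrees with $U$ outside $U\inv(Y)$. If $U\in[\Phi]_1$, then $U_Y\inv U\in\PP$.
\end{lem}
\begin{proof}
By recurrence, the orbits which meet $Y$ are partitioned into the segments $y,U(y),\dots,U^{r(y)-1}(y)$, where $y\in Y$ and $r(y)$ is its return time. The map $U_Y\inv U$ permutes each segment cyclically, and the remaining orbits are finite. It agrees with $U$ at $x$ whenever $U(x)\notin Y$. Finally, the triangle inequality along the segments gives
\[
\tilde d_\Phi(U_Y,\mathrm{id})\leq\int_Y\sum_{i=0}^{r(y)-1}d_\Phi(U^i(y),U^{i+1}(y))\,d\mu(y)\leq \tilde d_\Phi(U,\mathrm{id}).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:uniform}
The set $\PP$ is uniformly dense in $[\RR]$.
\end{lem}
\begin{proof}
By (A) and Lemma~\ref{lem:cut}, it is enough to approximate a periodic $U\in[\RR]$. If $Y_n$ is the union of its orbits of $d_\Phi$-diameter at most $n$, then $U_{Y_n}\in\PP$ and $\mu(Y_n)\to1$.
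\end{proof}

\begin{thm}\label{thm:dense}
If $\Phi$ is hyperfinite, then $[\Phi]_1'\subseteq\overline\PP$.
\end{thm}
\begin{proof}
For $U\in\PP$, let $U_n$ be the transformation induced on the union of those $U$-orbits which lie in a single $\RR_n$-class. Then $U_n\to U$ by \eqref{eq:trunc}. If $U,V\in\PP$, then $U_nV_n$ preserves each $\RR_n$-class, so it is periodic, and hence $UV\in\overline\PP$. As $\PP$ is stable under inversion and conjugation, $\overline\PP$ is a closed normal subgroup of $[\Phi]_1$.

It remains to show that any $U,V\in[\Phi]_1$ commute modulo $\overline\PP$. By (A), choose sets $Y_n$ meeting every infinite $U$-orbit, with $\mu(Y_n)\to0$. Let $Z_n$ be the union of the $V$-orbits which meet $X\setminus Y_n$. By Lemma~\ref{lem:cut}, $U$ and $V_{Z_n}$ are congruent modulo $\overline\PP$ to $U_{Y_n}$ and $V_{X\setminus Y_n}$ respectively. These two maps have disjoint supports, so $[U,V_{Z_n}]\in\overline\PP$. Since $V_{Z_n}\to V$ by \eqref{eq:trunc}, we get $[U,V]\in\overline\PP$.
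\end{proof}

\section{Commutators and topological bounded normal generation}\label{sec:TBNG}

The following proposition is the main step. It does not require hyperfiniteness.

\begin{prop}\label{prop:key}
Let $\Phi$ be ergodic and let $T\in[\Phi]_1$. Every $U\in\PP$ such that $\mu(\supp U)\leq\frac23\mu(\supp T)$ is a limit of commutators $[V,WTW\inv]$ with $V,W\in\PP$.
\end{prop}
\begin{proof}
\emph{Halving $U$.} Take a fundamental domain for $U$. For each $p\geq 2$, split its points of period $p$ into two sets of equal measure, and use (B) to map the first onto the second. Together these maps form a period-preserving $\varphi\in[[\RR]]$, which we extend along orbits by $\varphi(U^i(x))=U^{-i}(\varphi(x))$. We obtain a partition $\supp U=B\sqcup B'$ into $U$-invariant sets, and $\varphi\colon B\to B'$ in $[[\RR]]$ with $\varphi U\inv\varphi\inv=U$ on $B'$.

If $C\subseteq B$ is $U$-invariant and $S\in[\RR]$ agrees with $\varphi$ on $C$, then $SU_C\inv S\inv=U_{\varphi(C)}$, whatever $S$ does elsewhere. Therefore
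\begin{equation}\label{eq:comm}
[U_C,S]=U_{C\sqcup\varphi(C)}.
\end{equation}

\emph{Conjugating $T$ in the full group.} We have $\mu(B)\leq\mu(\supp T)/3$. By (C) and (B), there are a set $A$ disjoint from $T(A)$ and a bijection $\psi\colon A\to B$ in $[[\RR]]$. Define
\[
W=\psi\ \text{ on }A,\qquad W=\varphi\psi T\inv\ \text{ on }T(A).
\]
This maps $A\sqcup T(A)$ onto $B\sqcup B'$. Applying (B) to the complements, we extend it to an element $W\in[\RR]$. By construction, $WTW\inv=\varphi$ on $B$.

\emph{Truncating.} By Lemma~\ref{lem:uniform}, there are $W_n\in\PP$ with $d_u(W_n,W)\to0$. The set $E_n\subseteq B$ on which $W_nTW_n\inv$ differs from $\varphi$ has measure at most $2d_u(W_n,W)$. Let $C_n$ be the union of the $U$-orbits in $B$ which avoid $E_n$. For every $p$,
\[
\mu(B\setminus C_n)\leq p\,\mu(E_n)+\mu(\{x: \text{the $U$-period of $x$ exceeds }p\}),
\]
so $\mu(B\setminus C_n)\to0$, and thus also $\mu(B'\setminus\varphi(C_n))\to0$. Now \eqref{eq:comm} and \eqref{eq:trunc} give
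\[
[U_{C_n},W_nTW_n\inv]=U_{C_n\sqcup\varphi(C_n)}\longrightarrow U.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
If $\Phi$ is a hyperfinite ergodic graphing, then $G=[\Phi]_1'$ is equal to $\overline\PP$ and has TBNG, with normal generation function $n(T)=2\lceil\frac{3}{2\mu(\supp T)}\rceil$.
\end{thm}
\begin{proof}
Fix a non-trivial $T\in[\Phi]_1$, which exists by Lemma~\ref{lem:uniform}, and put $k=\lceil\frac{3}{2\mu(\supp T)}\rceil$. Given $U\in\PP$, split a fundamental domain so as to partition $X$ into $U$-invariant sets $X_1,\dots,X_k$ of measure $1/k\leq\frac23\mu(\supp T)$. Then $U=U_{X_1}\cdots U_{X_k}$. By Proposition~\ref{prop:key}, $U$ is a limit of products of $k$ commutators of the form
\[
[V,WTW\inv]=(VW)T(VW)\inv\cdot WT\inv W\inv,\qquad V,W\in\PP.
\]
The left-hand side shows that $\PP\subseteq G$, so $\overline\PP=G$ by Theorem~\ref{thm:dense}. In particular the conjugators $VW$ and $W$ lie in $G$. If now $T\in G$, the right-hand side shows that the closure of $(T^{\pm G})^{\cdot 2k}$ contains $\PP$, so it is all of $G$.
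\end{proof}

\begin{rmq}
Inserting factors $TT\inv$, we may replace $n(T)$ by any larger even integer, for instance by the value $2+2\lceil \frac{7}{2\mu(\supp T)}\rceil$ from \cite{DLM19}.
\end{rmq}

\section{Non-simplicity and the role of hyperfiniteness}\label{sec:complements}

We first recover the examples of \cite{DLM19}. Their non-simplicity is due to Le Ma\^itre \cite{LM18}, who deduced it from the existence of sets with non-integrable escape time. We include an argument along those lines.

\begin{cor}
If $T\in\Aut(X,\mu)$ is ergodic and $\Phi=\{T\}$, then the Polish group $[\Phi]_1'$ has TBNG and is not simple.
\end{cor}
\begin{proof}
The graphing $\Phi$ is hyperfinite \cite{Dye59}, so Theorem~\ref{thm:main} applies. For each $n\geq1$, choose a Rokhlin tower for $T$ of height $3\cdot4^n$ and total measure $2^{-n-1}$. The complement $A$ of the union of these towers has measure at least $1/2$. On the middle third of the $n$-th tower we have $d_\Phi(x,A)\geq4^n$, so $d_\Phi(\cdot,A)$ is not integrable.

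By (B), some non-trivial involution in $[\RR]$ is supported in $A$. Keeping only its orbits of diameter at most some large constant, we get a non-trivial $U\in\PP$ supported in $A$. If $Y$ is non-null and disjoint from $T(Y)$, then $V=T_Y\inv T\in\PP$ has no fixed point. Both $U$ and $V$ lie in $[\Phi]_1'$. If $V$ were a finite product of conjugates $W_iU^{\pm1}W_i\inv$ with $W_i\in[\Phi]_1'$, the sets $W_i(A)$ would cover $X$. Then $d_\Phi(x,A)$ would be bounded by the integrable function $\sum_id_\Phi(x,W_i\inv(x))$, a contradiction.
\end{proof}

These groups fall into a continuum of isomorphism classes by the reconstruction theorem of \cite[Sec.~5]{DLM19}, which is independent of Theorem~\ref{thmi:main} and which we do not reprove.

Hyperfiniteness was used only once, to see that $\overline\PP$ is a group. To show that it cannot be dropped, we average one of Brooks' quasimorphisms \cite{Bro81} over $X$, in the manner of Gambaudo and Ghys \cite{GG04}.

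\begin{thm}\label{thm:free}
Let $\mathbb F_2=\langle a,b\rangle$ act freely and ergodically on $(X,\mu)$, preserving $\mu$, and let $\Phi=\{a,b\}$. Then $G=[\Phi]_1'$ does not have TBNG.
\end{thm}
\begin{proof}
Let $q(\gamma)$ be the number of occurrences of $ab$ in the reduced word $\gamma\in\mathbb F_2$, minus the number of occurrences of $b\inv a\inv$. Then $q(\gamma\inv)=-q(\gamma)$, and $\abs{q(\gamma)}$ is at most the length of $\gamma$. We also have $\abs{q(\gamma\delta)-q(\gamma)-q(\delta)}\leq3$: write $\gamma=\gamma'\eta$, $\delta=\eta\inv\delta'$ and $\gamma\delta=\gamma'\delta'$ without cancellation, and note that each of the three junctions contributes at most $1$.

For $U\in[\Phi]_1$, define $c_U\colon X\to\mathbb F_2$ by $U(x)=c_U(x)\cdot x$, and let $Q(U)=\int_Xq(c_U(x))\,d\mu(x)$. Since $c_{UV}(x)=c_U(V(x))c_V(x)$, we have
\[
Q(U\inv)=-Q(U),\qquad \abs{Q(U)}\leq\tilde d_\Phi(U,\mathrm{id}),\qquad\abs{Q(UV)-Q(U)-Q(V)}\leq3.
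\]
Writing $U=(UV\inv)V$, we deduce that $\abs{Q(U)-Q(V)}\leq3+\tilde d_\Phi(U,V)$.

The element $T=[a,b]\in G$ satisfies $Q(T^m)=m$ for all $m\geq1$. So $\abs Q\leq 7$ on the conjugates of $T^{\pm1}$, hence $\abs Q\leq10n$ on $(T^{\pm G})^{\cdot n}$ and $\abs Q\leq10n+3$ on its closure. This closure therefore misses $T^m$ for large $m$.
\end{proof}

\end{document}
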